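\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathcal{C}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defu}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem*{notation*}{Notation and conventions}

\begin{document}

\title{A short proof that $\Theta$-Hilbertian PRC fields\\
are strongly $\Theta$-Hilbertian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S.~Fried and D.~Haran proved that, under natural hypotheses, a
$\Theta$-Hilbertian PRC field is strongly $\Theta$-Hilbertian. This settles
a question of Jarden on $p$-Hilbertianity for PRC fields. We give a short
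proof of their theorem that treats PAC fields and formally real PRC fields
together. An elementary lemma on finite groups replaces both the analysis of
the space of orderings and the realization of Galois groups with prescribed
real involutions.
\end{abstract}

\section{Introduction}

A field $K$ is Hilbertian if every finite Galois extension of $K(t)$ keeps
its Galois group under infinitely many specializations $t\mapsto c\in K$.
If $\Gal(K)$ is a pro-$p$ group, one can hope for this only when the group of
the extension is a $p$-group. Jarden \cite{Jar1} calls such a field
\textbf{$p$-Hilbertian} if the property holds for $p$-groups, and
\textbf{strongly $p$-Hilbertian} if every finite Galois group over $K(t)$
specializes infinitely often to a $p$-Sylow subgroup. He asks whether the
two notions agree.

S.~Fried and Haran \cite{FH1} generalized both notions by replacing Sylow
subgroups with the values of a Sylowian map $\Theta$. In
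\cite[Theorems 3.1 and 3.9]{FH2} they proved that a $\Theta$-Hilbertian PRC
field $K$ is strongly $\Theta$-Hilbertian, provided that $\Gal(K)$ is
pro-$\C(\Theta)$ and the fixed fields of the groups in $\Theta(\Gal(K(t)))$
are totally real over $K$. We give a new proof of this result
(Theorem~\ref{thm:main}).

Both proofs follow a plan that goes back to M.~Fried and V\"olklein
\cite{FV1,FV2}. To specialize $G=\Gal(F/K(t))$ to $B\in\Theta(G)$, one
realizes $B$ by an auxiliary extension of $K(t)$, specializes that extension
to an epimorphism $\gamma\colon\Gal(K)\to B$, and looks for rational points
on the twist of $F$ by $\gamma$. The difficulty is to choose $\gamma$ so that
the twist has a point over every real closure of $K$. For this purpose
\cite{FH2} uses
\begin{itemize}
\item the realization theorem with prescribed real involutions
\cite[Theorem 5.2]{FHV}, which is proved by means of moduli spaces of covers;
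\item clopen partitions of the space of orderings, and a continuous section
of the restriction map between two such spaces;
\item a compactness argument on centralizers of involutions, followed by an
amalgamation of orderings.
\end{itemize}

We need none of these. We start with one specialization of $F$ whose
homomorphism $\gamma_0\colon\Gal(K)\to G$ has image $A\le B$. The twist by
$\gamma_0$ has a rational point, so it suffices to make $\gamma$ agree with
$\gamma_0$ on each involution, up to a suitable conjugation. We force this by
making $\gamma$ lift to a finite cover of $B$ that has no unwanted
involutions. The only deep result that we quote is Pop's theorem on split
embedding problems over ample fields. It involves neither orderings nor
Hilbertianity, and \cite{FH2} relies on it as well, through
\cite[Proposition 3.3]{FLP}, already in the PAC case.

The idea of excluding involutions by passing to a finite cover is due to
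Haran and Jarden \cite[Corollary 6.2]{HJ1}. It is also the basis of Serre's
remark on totally real Galois extensions of $\mathbb{Q}$
\cite[Proposition 1]{KM}; compare \cite{FV2} for Hilbertian PRC fields. The
passage from a weakly solvable embedding problem to a split one is standard
too (see \cite[Appendix A]{FLP}). Our contribution is to combine the two: the
cover can be chosen to split over $A$ (Lemma~\ref{lem:group}), and then Pop's
theorem applies to it.

Section~\ref{sec:prelim} collects the definitions and the standard tools.
The proof is in Section~\ref{sec:main}.

\begin{notation*}
We write $K_s$ for the separable closure of $K$ and $\Gal(K)$ for
$\Gal(K_s/K)$. Separable algebraic extensions of $K$ and $K(t)$ are taken
inside $K(t)_s$. Automorphisms act on the left, subgroups are closed, and
group homomorphisms are continuous. An involution is an element of order~$2$.
A bar denotes the residue field at the place under discussion.
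\end{notation*}

\section{Preliminaries}\label{sec:prelim}

\subsection{Sylowian maps and specializations}

The following two definitions are those of \cite{FH1,FH2}.

\begin{defu}\label{def:sylow}
A \textbf{Sylowian map} $\Theta$ selects in each profinite group $G$ a
conjugacy class $\Theta(G)$ of subgroups, in such a way that
\begin{enumerate}
\item[(a)] $\pi(\Theta(G))=\Theta(G')$ for each epimorphism
$\pi\colon G\to G'$;
\item[(b)] $\Theta(U)=\{U\}$ for each $U\in\Theta(G)$.
\end{enumerate}
We write $\C(\Theta)$ for the class of finite groups $G$ with
$\Theta(G)=\{G\}$.
\end{defu}

By (a), the class $\C(\Theta)$ is closed under quotients. By (b), it contains
the members of $\Theta(G)$ for every finite $G$. In the basic example
$\Theta(G)$ consists of the $p$-Sylow subgroups of $G$, and $\C(\Theta)$ is
the class of finite $p$-groups.

\begin{defu}
Given a finite Galois extension $F/K(t)$ with group $G$, let $F_\Theta$ be
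the fixed field of a member of $\Theta(G)$. Let $H_{K,\Theta}(F)$ be the set
of $c\in K$ for which $t\mapsto c$ extends to a $K$-place of $F$ with
$[\overline F:\overline{F_\Theta}]=[F:F_\Theta]$. All choices of $F_\Theta$
are conjugate and give the same set. The field $K$ is
\textbf{$\Theta$-Hilbertian} if this set is infinite whenever
$G\in\C(\Theta)$, and \textbf{strongly $\Theta$-Hilbertian} if it is infinite
for every $F$.
\end{defu}

We recall the usual description of unramified places (cf.\
\cite[Section 6.1]{FJ}). Let $F/K(t)$ be a finite Galois extension with group
$G$, and let $L$ be the algebraic closure of $K$ in $F$. Then $L/K$ is Galois
and $F/L$ is regular. Fix a nonzero $d\in K[t]$ such that the integral
closure $S$ of $K[t,d^{-1}]$ in $F$ is \'etale over $K[t,d^{-1}]$. By a
\textbf{point} of $F$ we mean an $L$-algebra homomorphism
$\psi\colon S\to K_s$. We call it a \textbf{specialization} if
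$\psi(t)\in K$. Each point extends to a place of $F$.

Let $c\in K$ with $d(c)\neq0$. Then $G$ permutes the $K$-homomorphisms
$S\to K_s$ with $t\mapsto c$ simply transitively. Each of them becomes a
specialization after composition with a suitable element of $\Gal(K)$. For a
specialization $\psi$, simple transitivity yields a unique homomorphism
$\psi^*\colon\Gal(K)\to G$ with
\begin{equation}\label{eq:star}
\sigma\circ\psi=\psi\circ\psi^*(\sigma)
\qquad\text{for all }\sigma\in\Gal(K).
\end{equation}
In particular, $\psi^*(\sigma)|_L=\sigma|_L$. The image $D_\psi$ of $\psi^*$
is the decomposition group.

Let $E$ be an intermediate field of $F/K(t)$. For $g\in G$, the maps $\psi$
and $\psi\circ g$ agree on $S\cap E$ exactly when $g\in\Gal(F/E)$. So
$\sigma$ fixes $\overline E=\psi(S\cap E)$ exactly when
$\psi^*(\sigma)\in\Gal(F/E)$. Hence
\begin{equation}\label{eq:degrees}
[\overline E:K]=\bigl(D_\psi:D_\psi\cap\Gal(F/E)\bigr),
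\qquad
[\overline F:\overline E]=|D_\psi\cap\Gal(F/E)|.
\end{equation}

\subsection{Embedding problems and twisting}

A field $K$ is \textbf{ample} if every smooth absolutely irreducible
$K$-curve with a rational point has infinitely many rational points. We quote
the following theorem of Pop \cite[Main Theorem A]{Pop}; see \cite{HJ2} or
\cite[Section 5.9]{Jar2} for a proof by algebraic patching.

\begin{theorem}[Pop]\label{thm:pop}
Let $K$ be an ample field, $M/K$ a finite Galois extension, and
$\alpha\colon H\to\Gal(M/K)$ a split epimorphism of finite groups. Then there
are a Galois extension $F'/K(t)$ containing $M$ and an isomorphism
$\Gal(F'/K(t))\cong H$ under which restriction to $M$ becomes $\alpha$.
\end{theorem}

The next lemma is the classical field crossing argument
\cite[Section 24.1]{FJ} in its geometric form, known as the twisting lemma
(cf.\ \cite[Section 3]{DL}). We keep the notation $F,G,L,S$.

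\begin{lem}\label{lem:twist}
Let $\gamma\colon\Gal(K)\to G$ be a homomorphism with
$\gamma(\sigma)|_L=\sigma|_L$ for all $\sigma$. Then there is a smooth
absolutely irreducible $K$-curve $Y$ such that, for every field
$K\subseteq K'\subseteq K_s$,
\[
Y(K')=\{\text{points $\psi$ of $F$}\mid
\sigma\circ\psi=\psi\circ\gamma(\sigma)\text{ for all }\sigma\in\Gal(K')\}.
\]
In particular, $Y(K)$ is the set of specializations $\psi$ with
$\psi^*=\gamma$.
\end{lem}

\begin{proof}
As $\gamma(\sigma)$ and $\sigma$ agree on $L$, the rule
$\sigma(x\otimes\lambda)=\gamma(\sigma)x\otimes\sigma\lambda$ defines a
continuous semilinear action of $\Gal(K)$ on $S\otimes_LK_s$. By Galois
descent, its ring of invariants $R$ satisfies
$R\otimes_KK_s=S\otimes_LK_s$. Since $\Spec S$ is a smooth absolutely
irreducible $L$-curve, $Y=\Spec R$ is a smooth absolutely irreducible
$K$-curve. The set $Y(K_s)$ is the set of points of $F$, and $\sigma$ acts on
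it by $\psi\mapsto\sigma\circ\psi\circ\gamma(\sigma)^{-1}$. Taking fixed
points gives the formula for $Y(K')$. For the last assertion, evaluate at $t$
and use \eqref{eq:star}.
\end{proof}

\section{Main results}\label{sec:main}

Throughout this section $\Theta$ is a Sylowian map.

\subsection{Ample fields}

We show how to replace a homomorphism $\Gal(K)\to B$ by an epimorphism while
keeping control of the images of the involutions. The control comes from the
following lemma.

\begin{lem}\label{lem:group}
Let $B=NA$ be a finite group, where $N\triangleleft B$ and $A\le B$. Then
there are a finite group $H$, a split epimorphism $\alpha\colon H\to A$ and
an epimorphism $\beta\colon H\to B$ such that for every $h\in H$:
\begin{enumerate}
\item[(a)] $\beta(h)\in N\alpha(h)$;
\item[(b)] if $h^2=1$, then $\beta(h)=n^{-1}\alpha(h)n$ for some $n\in N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W=N\rtimes A$, with $A$ acting by conjugation. Let $\nu\colon W\to A$ be
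the projection, and let $\mu\colon W\to B$ be the epimorphism that is the
identity on $N$ and on $A$. Call an involution of $W$ \emph{bad} if it is not
conjugate in $W$ to an element of $A$. If there is none, take $H=W$ and
$\pi=\mathrm{id}$, and go to the last paragraph.

Consider the graph with vertex set $W$ and edges $\{x,x\varepsilon\}$, where
$x\in W$ and $\varepsilon$ is bad. The group $W$ acts on it by left
multiplication. The only element that reverses the edge $\{x,x\varepsilon\}$
is $x\varepsilon x^{-1}$, which is not in $A$. So we can orient the edges
$A$-invariantly. For $w\in W$ let $\rho(w)$ be the signed permutation matrix
that describes the action of $w$ on the edges, with sign $+1$ where the
orientation is respected and $-1$ where it is not. Then $\rho$ is a
homomorphism, and $\rho(A)$ consists of permutation matrices. A bad
involution $\varepsilon$ reverses the edge $\{1,\varepsilon\}$, so
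$\rho(\varepsilon)$ has a diagonal entry $-1$.

Squaring all entries is an epimorphism $q$ from the finite group of monomial
matrices with nonzero entries in $\{\pm1,\pm i\}\subseteq\mathbb{C}$ onto the
group of signed permutation matrices. Put
\[
H=\{(w,m)\mid w\in W,\ q(m)=\rho(w)\}.
\]
The projection $\pi\colon H\to W$ is surjective, and $a\mapsto(a,\rho(a))$ is
a homomorphic section over $A$. If $(w,m)\in H$ and $w$ is bad, then the
monomial matrix $m$ has a diagonal entry $\pm i$, so $m^2\ne1$. Thus $\pi$
maps every $h$ with $h^2=1$ into a conjugate of $A$.

Put $\alpha=\nu\circ\pi$ and $\beta=\mu\circ\pi$. Both are surjective,
$\alpha$ splits, and (a) holds. Suppose $h^2=1$. Since $W=AN$, we can write
$\pi(h)=n^{-1}an$ with $a\in A$ and $n\in N$. Then $\alpha(h)=a$ and
$\beta(h)=n^{-1}an$, which proves (b).
\end{proof}

\begin{prop}\label{prop:epi}
Let $K$ be an ample $\Theta$-Hilbertian field, let $B\in\C(\Theta)$, and let
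$N\triangleleft B$. Let $\gamma_0\colon\Gal(K)\to B$ be a homomorphism whose
image $A$ satisfies $B=NA$. Then there is an epimorphism
$\gamma\colon\Gal(K)\to B$ such that
\begin{enumerate}
\item[(a)] $\gamma(\sigma)\in N\gamma_0(\sigma)$ for every
$\sigma\in\Gal(K)$;
\item[(b)] for every involution $\delta\in\Gal(K)$ there is $n\in N$ with
$\gamma(\delta)=n^{-1}\gamma_0(\delta)n$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $H,\alpha,\beta$ from Lemma~\ref{lem:group}. Let $M$ be the fixed field
of $\ker\gamma_0$, and identify $\Gal(M/K)$ with $A$ via $\gamma_0$.
Theorem~\ref{thm:pop} gives a Galois extension $F'/K(t)$ with group $H$ such
that $M\subseteq F'$ and $\alpha$ is the restriction to $M$.

The fixed field $F''$ of $\ker\beta$ is Galois over $K(t)$ with group
$B\in\C(\Theta)$. So there are infinitely many $c\in K$ such that one, and
hence every, place of $F''$ above $t\mapsto c$ has residue degree $|B|$.
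Choose a specialization $\varphi$ of $F'$ above such a $c$. By
\eqref{eq:degrees}, $(D_\varphi:D_\varphi\cap\ker\beta)=|B|$, so
$\gamma=\beta\circ\varphi^*$ is surjective. Since
$\varphi^*(\sigma)|_M=\sigma|_M$ for all $\sigma$, we have
$\gamma_0=\alpha\circ\varphi^*$. Now (a) and (b) are the corresponding
assertions of Lemma~\ref{lem:group} for $h=\varphi^*(\sigma)$ and
$h=\varphi^*(\delta)$.
\end{proof}

\subsection{PRC fields}

A field $K$ is \textbf{pseudo real closed (PRC)} if an absolutely irreducible
$K$-variety has a rational point whenever it has a nonsingular point over
each real closure of $K$. The PRC fields without orderings are the
\textbf{PAC} fields; they may have any characteristic. An extension $E/K$ is
\textbf{totally real} if all orderings of $K$ extend to $E$.

We use the PRC property in its standard forms for curves (see \cite{Pr}). A
smooth absolutely irreducible $K$-curve with a point over each real closure
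has infinitely many rational points; in particular, $K$ is ample.
Equivalently, a regular totally real function field of one variable over $K$
has infinitely many $K$-rational places. Recall also that the real closures
of $K$ are, up to $K$-isomorphism, the fixed fields of the involutions of
$\Gal(K)$.

The last two assertions of the following theorem are
\cite[Theorems 3.9 and 3.1]{FH2}.

\begin{theorem}\label{thm:main}
Let $K$ be a $\Theta$-Hilbertian PRC field whose absolute Galois group is
pro-$\C(\Theta)$. Then $H_{K,\Theta}(F)$ is infinite for every finite Galois
extension $F/K(t)$ such that $F_\Theta/K$ is totally real.

Consequently, if the fixed fields of the groups in $\Theta(\Gal(K(t)))$ are
totally real over $K$, then $K$ is strongly $\Theta$-Hilbertian. This is
always the case if $K$ is PAC.
\end{theorem}

\begin{proof}
Let $G,L,d$ be as in Section~\ref{sec:prelim}. Put $E=F_\Theta$ and
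$B=\Gal(F/E)$, so that $B\in\C(\Theta)$. Let $N$ be the kernel of the
restriction $B\to\Gal(L/K)$. As a quotient of $\Gal(K)$, the group
$\Gal(L/K)$ lies in $\C(\Theta)$. By Definition~\ref{def:sylow}(a), applied
to $G\to\Gal(L/K)$, the group $B$ maps onto it. Hence $E\cap L=K$, and $E/K$
is regular.

Since $E/K$ is also totally real, $E$ has infinitely many $K$-rational
places. Choose one at which $t$ is finite and $d$ does not vanish. It is
induced by a specialization $\psi_0$ of $F$, and $D_{\psi_0}\le B$ by
\eqref{eq:degrees}. As $D_{\psi_0}$ maps onto $\Gal(L/K)$, we have
$B=ND_{\psi_0}$. Apply Proposition~\ref{prop:epi} to $\gamma_0=\psi_0^*$ to
get an epimorphism $\gamma\colon\Gal(K)\to B$. By part (a) of that
proposition, $\gamma(\sigma)|_L=\gamma_0(\sigma)|_L=\sigma|_L$ for all
$\sigma$. So Lemma~\ref{lem:twist} attaches a curve $Y$ to $\gamma$.

Let $\delta\in\Gal(K)$ be an involution. By part (b),
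$\gamma(\delta)=n^{-1}\gamma_0(\delta)n$ for some $n\in N$. Since $n$ fixes
$L$, the map $\psi_0\circ n$ is a point of $F$, and \eqref{eq:star} gives
\[
\delta\circ(\psi_0\circ n)=\psi_0\circ\gamma_0(\delta)\circ n
=(\psi_0\circ n)\circ\gamma(\delta).
\]
So $\psi_0\circ n$ is a point of $Y$ over the fixed field of $\delta$. Thus
$Y$ has a point over every real closure of $K$, and therefore $Y(K)$ is
infinite. Each $\psi\in Y(K)$ is a specialization with
$D_\psi=\gamma(\Gal(K))=B$, so $\psi(t)\in H_{K,\Theta}(F)$ by
\eqref{eq:degrees}. The map $\psi\mapsto\psi(t)$ has finite fibres, hence
$H_{K,\Theta}(F)$ is infinite.

Finally, let $F/K(t)$ be any finite Galois extension. By
Definition~\ref{def:sylow}(a), $\Gal(F/F_\Theta)$ is the image of some
$U\in\Theta(\Gal(K(t)))$, so $F_\Theta$ lies in the fixed field of $U$. If
that field is totally real over $K$, then so is $F_\Theta$. If $K$ is PAC, it
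has no orderings, and the condition is empty.
\end{proof}

We recover the answer to Jarden's question for PRC fields
\cite[Corollary 3.10]{FH2}, by the same deduction as there.

\begin{cor}
Let $K$ be a PRC field such that $\Gal(K)$ is a pro-$p$ group. If $K$ is
$p$-Hilbertian, then it is strongly $p$-Hilbertian.
\end{cor}

\begin{proof}
Let $\Theta$ select the $p$-Sylow subgroups. If $K$ has an ordering, then
$\Gal(K)$ contains an involution, so $p=2$ and every $F_\Theta$ has odd
degree over $K(t)$. Orderings of $K$ extend to $K(t)$, and from there to
every extension of odd degree. So $F_\Theta/K$ is always totally real, and
Theorem~\ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{FHV}

\bibitem[DL]{DL}
P. D\`ebes and F. Legrand,
\emph{Twisted covers and specializations},
Advanced Studies in Pure Mathematics \textbf{63} (2012), 141--162;
arXiv:1106.6154.

\bibitem[FLP]{FLP}
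A. Fehm, F. Legrand and E. Paran,
\emph{Embedding problems for automorphism groups of field extensions},
Bulletin of the LMS \textbf{51} (2019), 732--744.

\bibitem[FH1]{FH1}
S. Fried and D. Haran,
\emph{$\Theta$-Hilbertianity},
Journal of Algebra \textbf{555} (2020), 36--51.

\bibitem[FH2]{FH2}
S. Fried and D. Haran,
\emph{$\Theta$-Hilbertianity and strong $\Theta$-Hilbertianity},
arXiv:2111.14784 (2021).

\bibitem[FHV]{FHV}
M. D. Fried, D. Haran and H. V\"olklein,
\emph{Real Hilbertianity and the field of totally real numbers},
Contemporary Mathematics \textbf{174} (1994), 1--34.

\bibitem[FJ]{FJ}
M. D. Fried and M. Jarden,
\emph{Field Arithmetic}, 3rd edition, Springer, 2008.

\bibitem[FV1]{FV1}
M. D. Fried and H. V\"olklein,
\emph{The embedding problem over a Hilbertian PAC-field},
Annals of Mathematics \textbf{135} (1992), 469--481.

\bibitem[FV2]{FV2}
M. D. Fried and H. V\"olklein,
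\emph{The absolute Galois group of a Hilbertian PRC field},
Israel Journal of Mathematics \textbf{85} (1994), 85--101.

\bibitem[HJ1]{HJ1}
D. Haran and M. Jarden,
\emph{The absolute Galois group of a pseudo real closed field},
Annali della Scuola Normale Superiore di Pisa (4) \textbf{12} (1985),
449--489.

\bibitem[HJ2]{HJ2}
D. Haran and M. Jarden,
\emph{Regular split embedding problems over complete valued fields},
Forum Mathematicum \textbf{10} (1998), 329--351.

\bibitem[Jar1]{Jar1}
M. Jarden,
\emph{$p$-Hilbertianity}, unpublished manuscript (2004), as cited in
\cite{FH2}.

\bibitem[Jar2]{Jar2}
M. Jarden,
\emph{Algebraic Patching}, Springer, 2011.

\bibitem[KM]{KM}
J. Kl\"uners and G. Malle,
\emph{A database for field extensions of the rationals},
LMS Journal of Computation and Mathematics \textbf{4} (2001), 182--196;
arXiv:math/0102232.

\bibitem[Pop]{Pop}
F. Pop,
\emph{Embedding problems over large fields},
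Annals of Mathematics \textbf{144} (1996), 1--34.

\bibitem[Pr]{Pr}
A. Prestel,
\emph{Pseudo real closed fields}, in: Set Theory and Model Theory,
Lecture Notes in Mathematics \textbf{872}, Springer, 1981, 127--156.

\end{thebibliography}

\end{document}
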